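\documentclass[10pt]{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\nv}{\mathsf{v}}
\newcommand{\ned}{\mathsf{e}}
\newcommand{\toP}{\xrightarrow[n\to\infty]{\PP}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{problem}{Open Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Outliers by a second moment identity]{Outliers of finite rank deformations of sparse non-Hermitian random matrices by a second moment identity}
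\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X^n$ be a normalized $n\times n$ matrix with centered i.i.d.\ entries of finite variance, each kept with probability $K_n/n$, where $K_n\to\infty$. Let $E^n$ be deterministic, with bounded rank and norm. Hachem, Louvaris and Najim found the asymptotic law of the reverse characteristic polynomial of $X^n+E^n$, and deduced that the outliers of this matrix follow those of $E^n$. We give a short, self-contained proof. An exact formula shows that $\det(I-zX^n-zE^n)$ and $\det(I-zE^n)\det(I-zX^n)$ differ by $\mathcal O(n^{-1/2})$ in $L^2$. This removes the deformation from the problem before any truncation or counting takes place.

The same estimate leads to their theorem on the outlier eigenvector. We obtain it for every finite rank, and without their hypotheses that the entries are sub-Gaussian and that $K_n\gg\log^9n$.
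\end{abstract}

\maketitle

\section{Introduction and main results}

A perturbation of bounded rank can push a few eigenvalues of a large random matrix out of the bulk. In Hermitian models, these outliers and their eigenvectors undergo a phase transition that is by now well understood \cite{BBP,BGN}. For non-Hermitian matrices with i.i.d.\ entries having four moments, Tao \cite{Tao} proved that the outliers are asymptotically the eigenvalues of the perturbation that lie outside the unit disk; see also \cite{BC}.

When the entries have only two moments, or when the matrix is very sparse, its operator norm may diverge and another method is needed. Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} controlled the spectral radius by proving that the reverse characteristic polynomial converges to a random analytic function without zeros. Their method was adapted to sparse matrices in \cite{Cos,HL}, and to certain classes of finite rank deformations by Han \cite{Han}. Hachem, Louvaris and Najim \cite{HLN} then treated all deformations of bounded rank and norm, under any diverging sparsity parameter. To our knowledge, theirs is the only proof in this generality.

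That proof carries the deformation through every step. It establishes tightness and a truncation estimate for the deformed polynomial. It then expands $\tr(X+E)^k$ over closed walks with two kinds of edges, and bounds the mean and the variance of the mixed terms. We replace all of this by one computation: the $L^2$ distance between $\det(I-zX-zE)$ and $\det(I-zE)\det(I-zX)$ is given by a one-dimensional integral, in which the leading terms cancel (Proposition~\ref{prop:factor}). Only the undeformed matrix remains, and one truncation and one application of Wick's formula suffice for it. No result from random matrix theory is used as an input.

For the eigenvector, \cite{HLN} bounds a least singular value by means of the universality theory of \cite{BvH}, which is the source of its additional hypotheses. We need no such bound, because Proposition~\ref{prop:factor} also controls the adjugate of $I-zX$ applied to a vector. This removes the hypotheses in question, as asked in \cite[Open Problem~4]{HLN}, and gives the overlap for any finite rank (compare \cite[Open Problem~5]{HLN}).

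Several ingredients are not ours. The treatment of the undeformed matrix is a condensed form of the argument of \cite{BCG}, which takes the orthogonality of minors from \cite{BZ} and the truncation from \cite{JN}. We claim no novelty for the integral formula of Lemma~\ref{lem:identity}. It is the i.i.d.\ counterpart of a formula of Fyodorov and Khoruzhenko \cite[Theorem~1]{FK} for Haar unitary matrices, and the calculation with minors behind it appears in \cite[proof of Lemma~4.2]{FPZ} and \cite[Section~4.2]{CFG}. A similar calculation gives tightness in \cite{HLN}. The use of Rouch\'e's theorem and of the Neumann series follows \cite{Tao}. What is new here is to apply the second moment calculation to the \emph{difference} of the two polynomials.

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$ and $\langle u,v\rangle=u^\star v$, and $\|\cdot\|$ is the Euclidean or operator norm. The spectrum $\sigma(M)$ of a matrix is counted with algebraic multiplicities, and we set
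\[
\sigma_\varepsilon^+(M)=\{\lambda\in\sigma(M):|\lambda|\ge1+\varepsilon\}.
\]
The submatrix of $M$ with rows $\cI$ and columns $\cJ$ is $M_{\cI,\cJ}$, an empty determinant equals $1$, and $\adj(M)$ is the adjugate. The Hausdorff distance is $d_{\boldsymbol H}$; it is infinite between the empty set and a nonempty set.

The notation $U_n=\mathcal O_\PP(1)$ means that $\limsup_n\PP(|U_n|>L)\to0$ as $L\to\infty$. As in \cite{HLN}, $U_n\sim V_n$ means that both sequences of laws are relatively compact and that $\E\varphi(U_n)-\E\varphi(V_n)\to0$ for every bounded continuous $\varphi$.

Let $\cD$ be the open unit disk, and $\HH$ the space of holomorphic functions on $\cD$ with the topology of locally uniform convergence. Put $\|f\|_\rho=\sup_{|z|\le\rho}\|f(z)\|$. For a random holomorphic $f:\cD\to\C^d$, Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
\E\|f\|_\rho\le\frac{\rho'}{\rho'-\rho}\,\sup_{|z|=\rho'}\E\|f(z)\|,\qquad 0<\rho<\rho'<1 .
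\end{equation}

\subsection{Main results}

\subsubsection{The model}
Fix a complex random variable $\chi$ with $\E\chi=0$ and $\E|\chi|^2=1$, and put $\tau=\E\chi^2$. Given integers $1\le K_n\le n$, let $X^n$ be the $n\times n$ matrix with entries
\[
X^n_{ij}=K_n^{-1/2}B^n_{ij}A^n_{ij},
\]
where the $A^n_{ij}$ are copies of $\chi$, the $B^n_{ij}$ are Bernoulli variables of mean $K_n/n$, and all these variables are independent. Thus the entries of $X^n$ are centered with variance $1/n$. For a fixed $r$ and deterministic vectors $u^{t,n},v^{t,n}\in\C^n$, let
\[
E^n=\sum_{t=1}^ru^{t,n}(v^{t,n})^\star,\qquad Y^n=X^n+E^n .
\]

\begin{ass}\label{ass:K}
$K_n\to\infty$ as $n\to\infty$.
\end{ass}

\begin{ass}\label{ass:E}
There is a constant $C_0$ such that $\sum_{t=1}^r(\|u^{t,n}\|+\|v^{t,n}\|)\le C_0$ for all $n$.
\end{ass}

\subsubsection{Eigenvalues and characteristic polynomial of $Y^n$}
Define
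\[
q_n(z)=\det(I-zY^n),\qquad p_n(z)=\det(I-zX^n),\qquad b_n(z)=\det(I-zE^n).
\]
Since $E^n$ has rank at most $r$ and norm at most $C_0^2$, the polynomials $b_n$ have bounded degrees and coefficients. Hence they form a relatively compact sequence in $\HH$.

Let $(Z_k)_{k\ge1}$ be independent centered complex Gaussian variables with $\E|Z_k|^2=1$ and $\E Z_k^2=\tau^k$. For $z\in\cD$, set
\[
\kappa(z)=\sqrt{1-\tau z^2}\quad(\kappa(0)=1),\qquad F(z)=\sum_{k\ge1}\frac{Z_k}{\sqrt k}\,z^k .
\]
Almost surely, $\kappa e^{-F}$ belongs to $\HH$ and has no zero. Part (iii) of the next theorem is \cite[Theorem~1.1]{HLN}.

\begin{thm}\label{thm:poly}
Under Assumptions \ref{ass:K} and \ref{ass:E}, the following hold.
\begin{enumerate}
\item[(i)] There is $C=C(r,C_0)$ such that, for all $n$ and all $z\in\cD$,
\[
\E|q_n(z)-b_n(z)p_n(z)|^2\le\frac{C}{n(1-|z|^2)^2}.
\]
\item[(ii)] $p_n$ converges in law to $\kappa e^{-F}$ in $\HH$.
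\item[(iii)] $q_n\sim b_np_n$ and $q_n\sim b_n\kappa e^{-F}$ as $\HH$-valued random variables.
\end{enumerate}
\end{thm}

The proof occupies Section~\ref{sec:poly}. To count the outliers, we use a circle that stays away from the spectrum of $E^n$.

\begin{ass}\label{ass:gap}
The number $\varepsilon>0$ is such that the distance between $\sigma(E^n)$ and the circle $\{|z|=1+\varepsilon\}$ is bounded below by a positive constant for all large $n$.
\end{ass}

\begin{thm}\label{thm:outliers}
Let Assumptions \ref{ass:K}, \ref{ass:E} and \ref{ass:gap} hold, and let $m_n=|\sigma^+_\varepsilon(E^n)|$. Then
\[
\PP\big\{|\sigma^+_\varepsilon(Y^n)|\ne m_n\big\}\xrightarrow[n\to\infty]{}0 .
\]
Moreover, along any subsequence on which $m_n>0$,
\[
d_{\boldsymbol H}\big(\sigma^+_\varepsilon(Y^n),\sigma^+_\varepsilon(E^n)\big)\toP0 .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:outliers} given Theorem \ref{thm:poly}]
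Let $\rho<1$. By (ii), $\min_{|z|\le\rho}|p_n(z)|$ converges in law to an almost surely positive variable. Together with (i) and \eqref{eq:cauchy}, this gives
\begin{equation}\label{eq:ratio}
\|1/p_n\|_\rho=\mathcal O_\PP(1)\qquad\text{and}\qquad\|q_n/p_n-b_n\|_\rho\toP0 .
\end{equation}
In particular, with probability tending to one, $p_n$ has no zero in $\{|z|\le\rho\}$.

Take $\rho=1/(1+\varepsilon)$. The zeros of $b_n$ and $q_n$ in $\{|z|\le\rho\}$ are the reciprocals of the elements of $\sigma_\varepsilon^+(E^n)$ and $\sigma_\varepsilon^+(Y^n)$. It suffices to argue along subsequences on which $b_n$ converges to a polynomial $b$. Then $b(0)=1$, and $b$ has no zero on $\{|z|=\rho\}$ by Assumption~\ref{ass:gap} and Hurwitz's theorem.

Center small disjoint open disks at the zeros of $b$ in $\{|z|<\rho\}$. On the rest of $\{|z|\le\rho\}$, $|b|$ is bounded below. By \eqref{eq:ratio} and Rouch\'e's theorem, with probability tending to one, $b_n$ and $q_n$ each have as many zeros as $b$ in every small disk, and no other zeros in $\{|z|\le\rho\}$. Since the disks can be taken arbitrarily small, both claims follow.
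\end{proof}

For $E^n=0$, the theorem says that the spectral radius of $X^n$ is at most $1+o(1)$ in probability.

\begin{rem}
In \cite[Theorem~1.2]{HLN}, the hypothesis is that $E^n$ eventually has no eigenvalue with $1<|\lambda|<1+\varepsilon_0$. Assumption~\ref{ass:gap} then holds for every $\varepsilon\in(0,\varepsilon_0)$, and $\sigma^+_\varepsilon(E^n)$ consists of all eigenvalues of modulus greater than $1$. So Theorem~\ref{thm:outliers} gives their conclusion for all such $\varepsilon$. It also gives it for $\varepsilon=\varepsilon_0$, unless eigenvalues of $E^n$ accumulate on the circle $\{|z|=1+\varepsilon_0\}$.

The wording of \cite{HLN} allows this boundary case, but it has to be excluded. Take $K_n=n$, $\chi$ real Gaussian, and $E^n=\lambda e_1e_1^\star$ with $\lambda=1+\varepsilon_0$. Then $q_n(1/\lambda)$ is almost surely nonzero and changes sign with the first row of $X^n$, so it is positive with probability $1/2$. By Theorem~\ref{thm:outliers}, with probability tending to one, $q_n$ has exactly one zero in $\{|z|\le(1+\varepsilon_0/2)^{-1}\}$. This zero is close to $1/\lambda$, and it is real because $q_n$ has real coefficients. As $q_n(0)=1$, it exceeds $1/\lambda$ exactly when $q_n(1/\lambda)>0$. Thus $\sigma^+_{\varepsilon_0}(Y^n)$ is empty with probability tending to $1/2$, although $m_n=1$.
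\end{rem}

\subsubsection{Eigenvectors}
Let $\Pi_n$ be the orthogonal projection onto the range of $E^n$.

\begin{thm}\label{thm:vectors}
Let Assumptions \ref{ass:K} and \ref{ass:E} hold, and let $\varepsilon>0$. Then
\begin{equation}\label{eq:overlap}
\sup_{(\lambda,x)}\left|\,\|\Pi_nx\|^2-\Big(1-\frac1{|\lambda|^2}\Big)\right|\toP0,
\end{equation}
where the supremum runs over $\lambda\in\sigma^+_\varepsilon(Y^n)$ and unit vectors $x$ with $Y^nx=\lambda x$, and $\sup\emptyset=0$.

Suppose in particular that $E^n=u^n(v^n)^\star$ and $\liminf_n|\langle v^n,u^n\rangle|>1+\varepsilon$. With probability tending to one, $\sigma^+_\varepsilon(Y^n)$ consists of a single eigenvalue. Let $\tilde u^n$ be a corresponding unit right eigenvector on this event, and $0$ off it. Then
\begin{equation}\label{eq:rankone}
\left|\Big\langle\tilde u^n,\frac{u^n}{\|u^n\|}\Big\rangle\right|^2-\Big(1-\frac1{|\langle v^n,u^n\rangle|^2}\Big)\toP0 .
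\end{equation}
\end{thm}

The limit \eqref{eq:rankone} is \cite[Theorem~1.6]{HLN}, where it is proved for sub-Gaussian $\chi$ and $K_n\gg\log^9n$. We prove Theorem~\ref{thm:vectors} in Section~\ref{sec:vectors}, which is not needed for the two preceding theorems.

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

From now on we omit the superscript $n$. For $S\subset[n]^2$, we call $X_S=\prod_{(i,j)\in S}X_{ij}$ a \emph{monomial} of degree $|S|$. Since the entries are independent and centered,
\begin{equation}\label{eq:orth}
\E X_S\overline{X_T}=n^{-|S|}\,\1_{S=T}.
\end{equation}
In particular, the minors of $X$ are pairwise orthogonal in $L^2$, and a minor of order $k$ has squared norm $k!/n^k$.

\subsection{Removing the deformation}

\begin{lem}\label{lem:identity}
For deterministic $n\times n$ matrices $M,N$ and $z\in\C$,
\[
\E\Big[\det(M-zX)\,\overline{\det(N-zX)}\Big]=\int_0^\infty e^{-t}\det\Big(MN^\star+\frac{t|z|^2}{n}I\Big)\,dt .
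\]
\end{lem}

\begin{proof}
Multilinearity and Laplace's expansion give
\[
\det(M-zX)=\sum_{k=0}^n(-z)^k\sum_{|\cI|=|\cJ|=k}\pm\det X_{\cI,\cJ}\,\det M_{\cI^c,\cJ^c},
\]
with signs that depend only on $\cI$ and $\cJ$. By orthogonality of the minors and the Cauchy--Binet formula, the expectation equals
\[
\sum_{k=0}^n\frac{k!\,|z|^{2k}}{n^k}\sum_{|\cI|=|\cJ|=k}\det M_{\cI^c,\cJ^c}\,\overline{\det N_{\cI^c,\cJ^c}}
=\sum_{k=0}^n\frac{k!\,|z|^{2k}}{n^k}\sum_{|\cI|=k}\det(MN^\star)_{\cI^c,\cI^c}.
\]
The last inner sum is the coefficient of $s^k$ in $\det(MN^\star+sI)$, and $k!=\int_0^\infty t^ke^{-t}\,dt$.
\end{proof}

\begin{prop}[Factorization]\label{prop:factor}
Let $D$ be a deterministic matrix of rank at most $r$ and norm at most $L$. There is $C=C(r,L)$ such that, for all $z\in\cD$,
\[
\E\big|\det(I+D-zX)-\det(I+D)\,p_n(z)\big|^2\le\frac{C}{n(1-|z|^2)^2}.
\]
\end{prop}

\begin{proof}
Put $M=I+D$, $\beta=\det M$ and $s=t|z|^2/n$. By Lemma~\ref{lem:identity}, the left-hand side equals
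\begin{equation}\label{eq:integral}
\int_0^\infty e^{-t}\Big[\det(MM^\star+sI)-2\Re\big(\bar\beta\det(M+sI)\big)+|\beta|^2(1+s)^n\Big]\,dt .
\end{equation}
Let $B$ be $M$ or $MM^\star$. Then $B-I$ has at most $2r$ nonzero eigenvalues $\nu_j$, each of modulus at most $2L+L^2$. Hence, uniformly in $s\ge0$ and with a constant depending only on $r$ and $L$,
\[
\det(B+sI)=(1+s)^n\prod_j\Big(1+\frac{\nu_j}{1+s}\Big)=(1+s)^n\big(\det B+\mathcal O(s)\big).
\]
The leading terms in \eqref{eq:integral} cancel, since $|\beta|^2-2|\beta|^2+|\beta|^2=0$. As $|\beta|\le(1+L)^r$, the bracket is at most $Cs(1+s)^n\le C(t/n)e^{t|z|^2}$. Finally, $\int_0^\infty te^{-t(1-|z|^2)}\,dt=(1-|z|^2)^{-2}$.
\end{proof}

Taking $D=-zE$ proves Theorem~\ref{thm:poly}(i). The deformation plays no further part in the next two subsections.

\subsection{Truncation}
Set
\[
\delta_n=n\,\E|X_{11}|^2\1_{|X_{11}|>1}=\E|\chi|^2\1_{|\chi|>\sqrt{K_n}},\qquad\mu_n=\E X_{11}\1_{|X_{11}|\le1}.
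\]
Assumption~\ref{ass:K} gives $\delta_n\to0$, and $|\mu_n|\le\delta_n/n$ because $X_{11}$ is centered. So $\varsigma_n=(1-\delta_n-n|\mu_n|^2)^{1/2}\to1$. For large $n$, we define a matrix $W$ by
\[
W_{ij}=\varsigma_n^{-1}\big(X_{ij}\1_{|X_{ij}|\le1}-\mu_n\big).
\]

\begin{lem}[Truncation]\label{lem:trunc}
The entries of $W$ are i.i.d.\ and centered, and
\begin{equation}\label{eq:Wmoments}
n\,\E|W_{11}|^2=1,\qquad n\,\E W_{11}^2\to\tau,\qquad n\,\E|W_{11}|^m\to0\quad\text{for each }m\ge3 .
\end{equation}
Moreover, there are real numbers $\theta_n\to1$ such that every linear combination $f$ of monomials of degree $k$, with deterministic coefficients in $\C^d$, satisfies
\begin{equation}\label{eq:transfer}
\E\|f(X)-f(W)\|^2=2(1-\theta_n^k)\,\E\|f(X)\|^2 .
\end{equation}
\end{lem}

\begin{proof}
The first two statements in \eqref{eq:Wmoments} follow from the definitions. The third holds because $n|\mu_n|^m\to0$ and, by dominated convergence,
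\[
n\,\E|X_{11}|^m\1_{|X_{11}|\le1}=\E\Big[|\chi|^2\big(|\chi|/\sqrt{K_n}\big)^{m-2}\1_{|\chi|\le\sqrt{K_n}}\Big]\to0 .
\]
Let $\theta_n=n\,\E X_{11}\overline{W_{11}}=(1-\delta_n)/\varsigma_n$. The matrix $W$ also satisfies \eqref{eq:orth}, and likewise $\E X_S\overline{W_T}=(\theta_n/n)^{|S|}\1_{S=T}$. Expanding the square gives \eqref{eq:transfer}.
\end{proof}

\subsection{Moments of the traces}
Consider a family of walks in $[n]$ whose number and lengths are fixed. Its graph has as vertices the $\nv$ points visited, and as edges the $\ned$ distinct ordered pairs $(i,j)$ traversed, loops included. Attach a factor $W_{ij}$ or $\overline{W_{ij}}$ to each step from $i$ to $j$, and let $P$ be the product of these factors. By independence, centering and \eqref{eq:Wmoments},
\begin{equation}\label{eq:rule}
\E P=\mathcal O(n^{-\ned}),\quad\text{and}\quad\E P=o(n^{-\ned})\text{ unless every edge is traversed exactly twice.}
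\end{equation}
Two families have the same \emph{shape} if they differ by a permutation of $[n]$. The number of shapes is bounded, and each shape contains $(1+o(1))n^{\nv}$ families.

\begin{lem}\label{lem:clt}
The variables $\tr W^k$, $k\ge1$, converge in finite-dimensional distributions to
\[
T_k=\sqrt k\,Z_k+\tau^{k/2}\,\1_{k\text{ even}} .
\]
\end{lem}

\begin{proof}
Gaussian laws are determined by their moments. It is therefore enough to find the limit of the expectation of a product of $\tr W^{k_1},\dots,\tr W^{k_m}$, some of which are conjugated. This is a sum over families of closed walks $\gamma_1,\dots,\gamma_m$ of lengths $k_1,\dots,k_m$.

Every vertex has an outgoing and an incoming edge. So $\nv\le\ned$, with equality only if the graph is a disjoint union of directed cycles. By \eqref{eq:rule}, a shape contributes to the limit only if it is such a union and every edge is traversed exactly twice. Each cycle is then of one of two kinds.
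\begin{itemize}
\item A single walk $\gamma_a$ goes around it twice. Then $k_a$ is even, and the cycle contributes the factor $\tau^{k_a/2}=\E T_{k_a}$, or its conjugate if the trace is conjugated.
\item Two walks $\gamma_a,\gamma_b$ go around it once each. Then $k_a=k_b=k$, and there are $k$ choices for the starting point of $\gamma_b$ on $\gamma_a$. The factor is $k\tau^k$, $k$ or $k\bar\tau^k$, according as none, one or both of the traces are conjugated. These numbers are $k\,\E Z_k^2$, $k\,\E|Z_k|^2$ and $k\,\E\bar Z_k^2$.
\end{itemize}
The limit is thus a sum, over the partitions of $[m]$ into singletons and pairs, of products of means and covariances. This is Wick's formula for the corresponding moment of the Gaussian family $(T_k)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:poly}]
Write $p_n(z)=\sum_kc_k(X)z^k$. Up to sign, $c_k(X)$ is the sum of the principal minors of order $k$, so
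\begin{equation}\label{eq:ck}
\E|c_k(X)|^2=\binom nk\frac{k!}{n^k}\le1 .
\end{equation}
By \eqref{eq:transfer}, $c_k(X)-c_k(W)\to0$ in $L^2$. The identity of formal power series
\[
\det(I-zW)=\exp\Big(-\sum_{k\ge1}\frac{z^k}k\tr W^k\Big)
\]
expresses $c_k(W)$ as a polynomial in $\tr W,\dots,\tr W^k$ that does not depend on $n$. By Lemma~\ref{lem:clt}, each Taylor polynomial of $p_n$ therefore converges in law to that of
\[
\exp\Big(-\sum_{k\ge1}\frac{z^k}kT_k\Big)=\exp\Big(-F(z)-\sum_{\ell\ge1}\frac{(\tau z^2)^\ell}{2\ell}\Big)=\kappa(z)e^{-F(z)}.
\]
The Taylor remainders are small uniformly in $n$, since \eqref{eq:ck} gives $\E\|\sum_{k>m}c_k(X)z^k\|_\rho\le\rho^{m+1}/(1-\rho)$. Those of $\kappa e^{-F}$ tend to zero in $\HH$ almost surely. This proves (ii).

By (i) and \eqref{eq:cauchy}, $q_n-b_np_n\to0$ in probability in $\HH$. Every subsequence has a further subsequence along which $b_n$ converges to some $b$. Along it, $q_n$, $b_np_n$ and $b_n\kappa e^{-F}$ all converge in law to $b\kappa e^{-F}$. This proves (iii).
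\end{proof}

\section{Proof of Theorem \ref{thm:vectors}}\label{sec:vectors}

An outlier eigenvector is the image under $R(z)=(I-zX)^{-1}$ of a vector in the range of $E$. We study $R(z)u$ through its Neumann series. The first lemma describes the individual terms, and Proposition~\ref{prop:factor} will control the tail.

\begin{lem}\label{lem:krylov}
For deterministic unit vectors $u=u^n$ and fixed $j,k\ge0$, $\langle W^ju,W^ku\rangle\to\1_{j=k}$ in $L^2$.
\end{lem}

\begin{proof}
The inner product is a sum over pairs of walks $(\gamma_1,\gamma_2)$ of lengths $j$ and $k$ with a common starting point. Each term is a product $P$ as in \eqref{eq:rule}, times a coordinate of $u$ or $\bar u$ at the endpoint of each walk. The mean is a sum over one such pair. The variance is a sum of covariances over two pairs $(\gamma_1,\gamma_2)$ and $(\gamma_3,\gamma_4)$, and a covariance vanishes unless the two pairs share an edge. When they do, the product of the two means is $\mathcal O(n^{-\ned-1})$, so the covariance also obeys \eqref{eq:rule}.

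In both sums the graph is connected. So $\nv\le\ned+1$, with equality only for an oriented tree, which has no loops and no pairs of opposite edges. In such a tree, a walk is the unique path between its endpoints.

Now sum the moduli of the endpoint factors over the families of a given shape. A vertex at which $\ell$ walks end contributes at most $\sum_i|u_i|^\ell$. This is at most $n$, $\sqrt n$ or $1$ for $\ell=0$, $\ell=1$ or $\ell\ge2$ respectively. The total is therefore at most $n^{\nv-1}$. For four walks, it is at most $n^{\nv-3/2}$ unless they all end at the same vertex. By \eqref{eq:rule}, only trees with every edge traversed exactly twice can contribute to either limit, and for the variance the four walks must have the same endpoint.

For the variance, this forces $\gamma_1=\gamma_2$ and $\gamma_3=\gamma_4$. The shared edge is then traversed four times, so no shape contributes. For the mean, both walks must traverse every edge, so $j=k$ and $\gamma_1=\gamma_2$ is a path. This shape contributes $\|u\|^2(n-1)\cdots(n-k)/n^k\to1$.
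\end{proof}

\begin{prop}\label{prop:resolvent}
Let $\rho<1$, and let $u=u^n$ and $u'=u'^{\,n}$ be deterministic vectors of bounded norm. With probability tending to one, $R(z)$ exists for all $|z|\le\rho$, and
\[
\sup_{|z|,|w|\le\rho}\left|\langle R(z)u,R(w)u'\rangle-\frac{\langle u,u'\rangle}{1-\bar zw}\right|\toP0 .
\]
\end{prop}

\begin{proof}
Existence follows from \eqref{eq:ratio}. By polarization and scaling, we may assume that $u=u'$ is a unit vector. Let
\[
a(z)=\adj(I-zX)\,u=\sum_kz^ka_k(X).
\]
Each $a_k$ is a linear combination of monomials of degree $k$, and $a(z)=p_n(z)R(z)u$ wherever $R(z)$ exists. The $i$-th coordinate of $a(z)$ is $\det(I+ue_i^\star-zX)-p_n(z)$, while $\det(I+ue_i^\star)=1+u_i$. Applying Proposition~\ref{prop:factor} with $D=ue_i^\star$ and summing over $i$, we get $\E\|a(z)-p_n(z)u\|^2\le C(1-|z|^2)^{-2}$. With \eqref{eq:orth} and \eqref{eq:ck}, this gives
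\begin{equation}\label{eq:adj}
\sum_k|z|^{2k}\,\E\|a_k(X)\|^2=\E\|a(z)\|^2\le\frac{C'}{(1-|z|^2)^2},\qquad z\in\cD .
\end{equation}

We first transfer Lemma~\ref{lem:krylov} to $X$. By \eqref{eq:adj} and \eqref{eq:transfer}, $a_k(X)$ is bounded in $L^2$ and $a_k(X)-a_k(W)\to0$ in $L^2$. We have seen the same for $c_k$. Comparing coefficients in $a(z)=p_n(z)\sum_kz^kX^ku$ near $z=0$ gives
\[
X^ku=a_k(X)-\sum_{j=1}^kc_j(X)\,X^{k-j}u,
\]
and the same recursion holds for $W$. By induction on $k$, $\|X^ku\|=\mathcal O_\PP(1)$ and $\|X^ku-W^ku\|\to0$ in probability. Hence $\langle X^ju,X^ku\rangle\to\1_{j=k}$ in probability.

Next, fix $\rho'\in(\rho,1)$. By \eqref{eq:adj}, \eqref{eq:cauchy} and \eqref{eq:ratio}, the variable $L_n=\|a\|_{\rho'}\|1/p_n\|_{\rho'}$ is $\mathcal O_\PP(1)$. When $L_n$ is finite, $R(z)u$ is holomorphic and bounded by $L_n$ on $\{|z|\le\rho'\}$. Cauchy's estimates then give $\|X^ku\|\le L_n(\rho')^{-k}$ for all $k$ at once. The supremum in the statement is at most
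\[
\sum_{j,k\ge0}\rho^{j+k}\,\big|\langle X^ju,X^ku\rangle-\1_{j=k}\big| .
\]
Each term tends to zero in probability and is bounded by $(L_n^2+1)(\rho/\rho')^{j+k}$. So the sum tends to zero in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vectors}]
Let $\rho=1/(1+\varepsilon)$. Apply Proposition~\ref{prop:resolvent} to the at most $r^2$ pairs of vectors in an orthonormal basis of the range of $E$, and specialize to $w=z$ and to $w=0$. We obtain variables $\eta_n\to0$ in probability such that, with probability tending to one,
\[
\left|\,\|R(z)y\|^2-\frac{\|y\|^2}{1-|z|^2}\right|\le\eta_n\|y\|^2\qquad\text{and}\qquad\|\Pi_nR(z)y-y\|\le\eta_n\|y\|
\]
for all $|z|\le\rho$ and all $y$ in the range of $E$.

Let $Yx=\lambda x$ with $\|x\|=1$ and $|\lambda|\ge1+\varepsilon$. Put $z=1/\lambda$ and $y=zEx$. Then $(I-zX)x=y$, so $x=R(z)y$, and $\|y\|\le C_0^2$. The first estimate gives $\|y\|^2=1-|z|^2+\mathcal O(\eta_n)$, and the second gives $\|\Pi_nx\|^2=\|y\|^2+\mathcal O(\eta_n)$. This proves \eqref{eq:overlap}.

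In the rank one case, the only nonzero eigenvalue of $E$ is $\langle v^n,u^n\rangle$, and Assumption~\ref{ass:gap} holds. By Theorem~\ref{thm:outliers}, with probability tending to one $\sigma_\varepsilon^+(Y)$ has a single element, whose distance to $\langle v^n,u^n\rangle$ tends to zero in probability. Since $\|\Pi_nx\|=|\langle x,u^n\rangle|/\|u^n\|$, the limit \eqref{eq:rankone} follows from \eqref{eq:overlap}.
\end{proof}

\section{Open problems}

\begin{problem}[bounded sparsity parameter]
Proposition~\ref{prop:factor} and the bound \eqref{eq:adj} use only the independence, the mean and the variance of the entries, so they remain true when $K_n$ is constant. The moment condition \eqref{eq:Wmoments} then fails. Determine the limiting law of the overlap in this regime.
\end{problem}

\begin{problem}[fluctuations]
The proof of \eqref{eq:ratio} shows that $\sqrt n\,\|q_n/p_n-b_n\|_\rho=\mathcal O_\PP(1)$. Describe the limit points of $\sqrt n\,(q_n/p_n-b_n)$, and hence the fluctuations of the outliers, under Assumptions~\ref{ass:K} and \ref{ass:E} alone.
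\end{problem}

\end{document}
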